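# Radial maximal characterizations of the Hardy space $H^1$ for non-doubling measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tolsa characterized the atomic Hardy space of a measure of polynomial growth on $\mathbb R^D$ by a grand maximal operator. We show that one explicit radial approximation of the identity suffices, as do the Cesàro means of the dilates of a single bump function. The radial and grand characterizations are proved on every separable upper doubling metric measure space.

## 1. Introduction

### Known results

For Lebesgue measure, Fefferman and Stein [FS] showed that one radial maximal function characterizes $H^1$. Uchiyama [U] extended this to Ahlfors regular spaces. For general doubling measures see [HHL] and [BDL].

Suppose only that $\mu(B(x,r))\le C_0r^n$ on $\mathbb R^D$. Tolsa introduced the space $H^1_{atb}(\mu)$ in [T1]. In [T2] he proved that it consists of the $f\in L^1(\mu)$ with integral zero whose *grand* maximal function is integrable. Yang and Yang [YY] proved that the maximal operator of Tolsa's approximation of the identity maps $H^1_{atb}(\mu)$ to $L^1(\mu)$. This is the necessity half of a radial characterization.

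Hytönen's upper doubling, geometrically doubling spaces [H] contain both settings. There the atomic space and its dual were studied in [HYY] and [BD], and molecular descriptions in [FLYY].

To my knowledge, no radial characterization was known for non-doubling measures, even on $\mathbb R$, and no maximal characterization, even a grand one, was known in Hytönen's setting. We prove both. If points are admitted as balls of radius zero in the definition of atoms, geometric doubling is not needed and the constants do not depend on the ambient dimension.

### Setting

Let $(X,d)$ be a separable metric space and $\mu\ne0$ a Borel measure. Functions are real valued. Balls $B=B(c_B,r_B)$ are open, and $g_B$ is the mean of $g$ on $B$. Integrals of maximal functions are upper integrals, that is, infima over Borel majorants.

We assume that there are $\nu\ge1$ and $\lambda:X\times(0,\infty)\to(0,\infty)$ such that, for $t\geq 1$,
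$$\mu(B(x,r))\le\lambda(x,r)\le\lambda(x,tr)\le t^\nu\lambda(x,r),\qquad \lambda(x,r)\le\lambda(y,r+d(x,y)).\tag{1.1}$$
Tolsa's setting is $X=\operatorname{supp}\mu$, $\lambda=C_0r^n$.

Every upper doubling space is covered. Let $\lambda_0$ be a dominating function as in [HYY]: it is nondecreasing in $r$, it satisfies $\mu(B(x,r))\le\lambda_0(x,r)\le C_\lambda\lambda_0(x,r/2)$, and $\lambda_0(x,r)\approx\lambda_0(y,r)$ for $d(x,y)\le r$. With $\nu=\max(1,\log_2C_\lambda)$, put
$$\lambda(x,r)=\inf_{z\in X,\ s>0}C_\lambda\,\lambda_0(z,s)\max\{1,(r+d(x,z))/s\}^\nu .$$
Each term is at least $\lambda_0(z,r+d(x,z))$. Hence $\lambda\approx\lambda_0$, and (1.1) holds. (Compare [FLYY, Remark 2.4].)

Set $\lambda(x,0)=\lambda(x,0+)$, $V(x,y)=\lambda(x,d(x,y))$ and $d\sigma_x(y)=d\mu(y)/V(x,y)$. Then $V(x,y)\le2^\nu V(y,x)$ and $\sigma_x(\{x\})\le1$. For balls $B\subset S$ and points $x\in S$ let
$$K_{B,S}=1+\sigma_{c_B}(2S\setminus B),\qquad K_{x,S}=1+\sigma_x(2S\setminus\{x\}).$$

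An *ordinary $S$-atom* is a function $a$ that vanishes off a ball $B\subset S$ and satisfies $\|a\|_\infty\,\mu(2B)K_{B,S}\le1$. A *degenerate $S$-atom* vanishes off $S$ and satisfies $\int|a(x)|K_{x,S}\,d\mu(x)\le1$. A *block* is a function $t_1a_1+t_2a_2$ with integral zero, where $a_1,a_2$ are $S$-atoms for the same $S$ and $|t_1|+|t_2|\le1$.

The space $H^1(\mu)$ consists of the sums $\sum c_ib_i$ of multiples of blocks with $\sum|c_i|<\infty$, normed by $\inf\sum|c_i|$. Using only ordinary atoms gives the space $H^1_{atb}(\mu)$ of [HYY]. In the Euclidean case this is Tolsa's space [HYY, Remark 3.2].

### Three maximal operators

Put
$$k_r(x,y)=\frac1{\lambda(x,\max(r,d(x,y)))},\qquad \delta(x;r,R)=\int(k_r-k_R)(x,y)\,d\mu(y).$$

**The radial operator.** Let $c_{x,r}$ be the least $c\ge0$ with $\int(k_r(x,y)-c)_+\,d\mu(y)\le1$. Define
$$P_rf(x)=\int\big(k_r(x,y)-c_{x,r}\big)_+f(y)\,d\mu(y),\qquad P^*f=\sup_{r>0}|P_rf|.$$
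For each point and radius this uses a single kernel, which is a nonnegative nonincreasing function of $d(x,y)$.

**The grand operator.** Fix $0<\gamma\le1$. Let $\mathcal Gf(x)=\sup|\int f\varphi\,d\mu|$, where $\varphi$ ranges over bounded Borel functions with $\|\varphi\|_1\le1$ and
$$|\varphi(y)|\le\frac1{V(x,y)},\qquad|\varphi(y)-\varphi(y')|\le\frac1{V(x,y)}\Big(\frac{d(y,y')}{d(x,y)}\Big)^\gamma$$
whenever $y\ne x$ and $d(y,y')\le d(x,y)/2$.

**Kernel systems.** Fix $\kappa\ge2$. A *kernel system* assigns to each $x\in X$ and $0<r<R$ one function $\psi=\psi_{x,r,R}$ such that, with $d=d(x,y)$:

- **(K1)** $|\psi(y)|\le\dfrac{\kappa}{\lambda(x,r+d)}\Big(\dfrac R{R+d}\Big)^\gamma$.
- **(K2)** $|\psi(y)-\psi(y')|\le\dfrac\kappa{\lambda(x,r+d)}\Big(\dfrac{d(y,y')}{r+d}\Big)^\gamma$ if $d(y,y')\le(r+d)/2$.
- **(K3)** $\psi(y)\ge\dfrac1{\kappa\lambda(x,d)}$ if $\kappa r\le d\le R$ and $\delta(x;d,R)\ge\kappa$.

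The kernels may change sign, and no regularity in $x,r,R$ is assumed. Put
$$M_\psi f(x)=\sup_{0<r<R}\frac{|\int f\,\psi_{x,r,R}\,d\mu|}{1+\delta(x;r,R)}.$$

### Results

**Theorem 1.** *Assume (1.1). Let $M$ be $P^*$, or $\mathcal G$, or $M_\psi$ for any one kernel system. Then $f\in H^1(\mu)$ if and only if $f\in L^1(\mu)$, $\int f\,d\mu=0$ and $\|Mf\|_1<\infty$. In that case*
$$\|f\|_{H^1(\mu)}\approx\|f\|_1+\|Mf\|_1,$$
*with constants depending only on $\nu,\gamma,\kappa$.*

*If $X$ is geometrically doubling, the same holds for $H^1_{atb}(\mu)$, with constants depending also on the geometric doubling constant. In particular, $H^1_{atb}(\mu)=H^1(\mu)$ in that case.*

**Corollary 2.** *Let $\mu(B(x,r))\le C_0r^n$ on $\mathbb R^D$. Let $\varphi\in C^1(\mathbb R^D)$ satisfy*
$$|\varphi(z)|+(1+|z|)|\nabla\varphi(z)|\le C(1+|z|)^{-n-\gamma},\qquad\int_0^\infty\varphi(s\zeta)s^{n-1}ds>0\quad\text{for all }|\zeta|=1.$$
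*Put $\varphi_t=t^{-n}\varphi(\cdot/t)$. Then Theorem 1 holds for Tolsa's space with*
$$Mf(x)=\sup_{0<r<R}\frac{\big|\int_r^R\varphi_t*(f\mu)(x)\,\frac{dt}t\big|}{1+\int_{r\le|x-y|<R}|x-y|^{-n}\,d\mu(y)},$$
*and with constants depending on $C_0,n,D,\varphi$.*

For example, $\varphi$ may be a Gaussian. Section 8 shows that the norm equivalence fails for the two more obvious candidates for a radial maximal function.

As in Carleson [C] and Tolsa [T2], we argue by duality. Measuring generations by $\delta$, and using truncations of $1/V$ as kernels, are ideas from [T2]. Section 4 gives a decomposition in the spirit of Garnett and Jones [GJ]. Successive approximation by kernels centred where the maximal function is nearly minimal comes from Uchiyama [U]. The main new step is Proposition 5, which replaces his pointwise maximal inequality by a Carleson estimate for a linear recursion.

## 2. Geometry

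Constants $C,c$ depend only on $\nu,\gamma,\kappa$. We use a large parameter $A$, eventually fixed in terms of $\nu,\gamma,\kappa$. The constants $C,c$ do not depend on $A$; those implicit in $\lesssim$ may.

Write $d=d(x,y)$. Summing over dyadic annuli gives, for $\epsilon>0$,
$$\int\Big(\frac r{r+d}\Big)^\epsilon\frac{d\mu(y)}{\lambda(x,r+d)}+\int_{d\le r}\Big(\frac dr\Big)^\epsilon d\sigma_x(y)\le C_\epsilon.\tag{2.1}$$

Let $h=d(x,x')+d(y,y')$. If either $y=y'$ and $h\le r$, or $x=x'$ and $h\le(r+d)/2$, then
$$|k_r(x,y)-k_r(x',y')|\le\frac{Ch}{(r+d)\,\lambda(x,r+d)}.\tag{2.2}$$
Indeed, $s=\max(r,d)$ and $s'=\max(r,d(x',y'))$ are both comparable to $r+d$. By (1.1), $\lambda(x',s')\le(1+2h/s)^\nu\lambda(x,s)$, and symmetrically.

The quantity $\delta(x;r,R)$ is continuous in the radii and additive over adjacent intervals. For $r\le R$,
$$0\le\delta(x;r,R)\le\log\frac{\lambda(x,R)}{\lambda(x,r)}\le\nu\log\frac Rr,\qquad\big|\delta(x;r,R)-\sigma_x\{r\le d<R\}\big|\le1.\tag{2.3}$$
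For the logarithmic bound, note that $\delta(x;r,R)\le\lambda(x,R)/\lambda(x,r)-1$ and subdivide $[r,R]$. The last difference equals $\mu(B(x,r))/\lambda(x,r)-\mu(B(x,R))/\lambda(x,R)$.

### Doubling balls

Call $B$ *doubling* if $0<\mu(100B)\le\beta\mu(B)$, where $\beta=2\cdot100^\nu$. If $\mu(B)>0$, there is a first doubling ball $\widetilde B$ among the balls $100^iB$, $i\ge0$, and
$$\delta(c_B;r_B,r_{\widetilde B})\le C_2.$$
This is the usual argument from [T1, H]. The densities $\theta_i=\mu(100^iB)/\lambda(c_B,100^ir_B)\le1$ at least double at each non-doubling step, and that step contributes at most $100^\nu\theta_{i+1}$ to $\delta$.

Let $\mathcal F$ be a family of doubling balls of bounded radii, contained in a Borel set $E$, with $|g_B|\ge t$ for all $B\in\mathcal F$. The $5r$-covering lemma, applied to the balls $7B$, gives
$$\mu\Big(\bigcup_{B\in\mathcal F}7B\Big)\le\frac\beta t\int_E|g|\,d\mu.\tag{2.4}$$
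Continuous functions are dense in $L^1$. So (2.4) implies, as usual, that for locally integrable $g$ and a.e. $x$ we have $g_B\to g(x)$ along any sequence of doubling balls with $x\in7B$ and $r_B\to0$.

### Levels

Fix a doubling ball $B_0=B(x_0,r_0)$ and put
$$\tau(x,r)=\int\big(k_r(x,y)-k_{r_0}(x_0,y)\big)\,d\mu(y),\qquad\tau(B)=\tau(c_B,r_B).$$
By (2.1) and (2.2), the integral converges, $\tau$ is continuous, and
$$\tau(x,r)-\tau(x,R)=\delta(x;r,R),\qquad|\tau(x,r)-\tau(y,r)|\le C_1\ \text{ if }d(x,y)\le r.\tag{2.5}$$
Thus $\tau$ changes by $O(1)$ when the radius is multiplied by a bounded factor, or when the centre moves by a bounded multiple of the radius.

Let $\tau(x,0)=\tau(x,0+)$. This may be infinite, but it is finite if $\lambda(x,0)>0$. By (2.3),
$$\min(1,r/R)\le e^{-(\tau(x,r)-\tau(x,R))_+/\nu}\qquad(r\ge0,\ R>0).\tag{2.6}$$

We have $\tau(x,r)\le C_1$ for large $r$. So for $t>C_1$ there is a Borel function $\rho_t:X\to[0,\infty)$ such that, for $r\ge0$,
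$$\tau(x,r)>t\iff r<\rho_t(x).$$
If $\rho_t(x)>0$, then $\tau(x,\rho_t(x))=t$.

Define $\langle x,y\rangle=\tau(x,d(x,y))$. By (2.3) and (2.5),
$$\langle x,y\rangle\le\langle y,x\rangle+C_1,\qquad\langle x,z\rangle\ge\min(\langle x,y\rangle,\langle y,z\rangle)-C.\tag{2.7}$$
For the second inequality, compare both sides with $\tau(x,\max(d(x,y),d(y,z)))$. By (2.3) and $\sigma_x(\{x\})\le1$, every bounded interval $I$ satisfies
$$\sigma_x\{y:\langle x,y\rangle\in I\}\le|I|+2.\tag{2.8}$$

Let $\eta=\gamma/(4\nu)$. By (2.7) and (2.8), the positive operators
$$T_mw(x)=\int e^{-\eta|\langle x,y\rangle-mA|}\,w(y)\,d\sigma_x(y)$$
have norm at most $C$, both on $L^1(\mu)$ and for the supremum norm.

## 3. Necessity

**Lemma 3.** *We have $\|f\|_1+\|\mathcal Gf\|_1\le C\|f\|_{H^1}$. Also $P^*f+M_\psi f\le C\,\mathcal Gf$ for every $f\in L^1$.*

*Proof.* We follow [T2, Lemma 3.1]. Suppose that $b$ vanishes off $S$ and has integral zero. Subtracting $\varphi(c_S)$ from each test function and using (2.1) gives
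$$\int_{X\setminus2S}\mathcal Gb\,d\mu\le\|b\|_1\int_{X\setminus2S}\Big(\frac{r_S}{d(x,c_S)}\Big)^\gamma\frac{d\mu(x)}{V(x,c_S)}\le C\|b\|_1.\tag{3.1}$$

An ordinary atom satisfies $\mathcal Ga\le\|a\|_\infty$ on $2B$, and $\mathcal Ga(x)\le C\|a\|_1/V(c_B,x)$ off $2B$. A degenerate atom satisfies
$$\mathcal Ga(x)\le|a(x)|+\int_{y\ne x}|a(y)|\,d\sigma_x(y).$$
In both cases $\int_{2S}\mathcal Ga\,d\mu\le C$, using Fubini's theorem in the second. Hence every block satisfies $\|b\|_1\le1$ and $\|\mathcal Gb\|_1\le C$. Test functions are bounded, so $\mathcal G$ is countably subadditive on series converging in $L^1$. This proves the first claim.

By (K1), (2.1) and $1/\lambda(x,r+d)\le(k_r-k_R)+k_R$, we have $\|\psi_{x,r,R}\|_1\le C(1+\delta(x;r,R))$. Together with (K1) and (K2), this gives $M_\psi f\le C\mathcal Gf$. The bound for $P^*$ follows from (2.2). ∎

## 4. A sparse decomposition

For locally integrable $g$, let $[g]$ be the least constant such that, for every doubling ball $S$,
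$$\int_B|g-g_S|\,d\mu\le[g]\,K_{B,S}\,\mu(2B)\quad\text{for all balls }B\subset S,\tag{4.1}$$
$$|g(x)-g_S|\le[g]\,K_{x,S}\quad\text{for a.e. }x\in S\text{ with }K_{x,S}<\infty.\tag{4.2}$$
This is a version of the RBMO seminorm. Clearly $[g]\le2\|g\|_\infty$. If $\Theta$ is $1$-Lipschitz, then $[\Theta(g)]\le C[g]$, because $|(\Theta(g))_S-\Theta(g_S)|\le C[g]$.

Since $2S\subset B(x,3r_S)$ for $x\in S$, (2.3) and (2.5) give
$$K_{B,S}\le C+|\tau(B)-\tau(S)|,\qquad K_{x,S}\le C+|\tau(x,0)-\tau(S)|.$$
Let $[g]\le1$ and let $B,B'$ be doubling. Taking $S=\widetilde{20B}$, we obtain
$$\begin{gathered}\int_{2B}|g-g_B|\,d\mu\le C\mu(B),\\ |g(x)-g_B|\le C+|\tau(x,0)-\tau(B)|\quad\text{for a.e. }x\in5B,\\ |g_B-g_{B'}|\le C(1+|\tau(B)-\tau(B')|)\quad\text{if }6B\cap6B'\ne\emptyset.\end{gathered}\tag{4.3}$$
For the last line, assume by symmetry that $r_{B'}\le r_B$.

A doubling ball has *generation $m$* if $|\tau(B)-mA|\le C_2$. For such a ball,
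$$|\tau(x,sr_B)-mA|\le C\qquad(x\in6B,\ 1\le s\le7).\tag{4.4}$$
Suppose that $B,B'$ have generations $m>l$ and that $6B\cap6B'\ne\emptyset$. Then (2.6), applied at a common point, gives for large $A$
$$r_B\le e^{-(m-l)A/(2\nu)}\,r_{B'}.\tag{4.5}$$

A *sparse family* is a countable family $\mathcal S=\bigcup_{m\ge1}\mathcal S_m$, where $\mathcal S_m$ consists of balls of generation $m$, for which there are pairwise disjoint Borel sets $Z_B\subset B$ with $\mu(Z_B)\ge\mu(B)/2$. We write
$$\chi_B(x)=\min\{1,(6-d(x,c_B)/r_B)_+\},\qquad\chi_m=\sup_{B\in\mathcal S_m}\chi_B,\qquad U_m=\bigcup_{B\in\mathcal S_m}6B,$$
where an empty supremum is $0$.

**Proposition 4.** *Let $A$ be large. Let $g$ be bounded, with $[g]\le1$ and $g_{B_0}=0$. There are a constant $L\lesssim1$ and sparse families $\mathcal S^\pm$ of balls in $2B_0$ such that*
$$g=h+L\sum_{m\ge1}(\chi_m^+-\chi_m^-),\quad|h|\lesssim1\quad\text{a.e. on }B_0,\qquad\sum_{B\in\mathcal S^\pm}\mu(B)\lesssim\int_{2B_0}|g|\,d\mu .$$
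*The partial sums are bounded by $\|g\|_\infty+3L$ a.e. on $B_0$.*

*Proof.* Let $X_0=B_0\cap\operatorname{supp}\mu$, which has full measure in $B_0$. Let $\mathcal B_0=\{B_0\}$. For $m\ge1$ put $X_m=\{x\in X_0:\tau(x,0)>mA\}$.

For $x\in X_m$, the doubling enlargement of $B(x,\rho_{mA}(x))$ has generation $m$. By (4.5) it lies in $2B_0$ and has radius at most $r_0$. Choose a disjoint countable family $\mathcal B_m$ of these balls with $X_m\subset\bigcup_{B\in\mathcal B_m}5B$.

Put $\xi=L/100$. By (4.3), we can choose $L$, depending on $A$, so that $|g_B-g_{B'}|\le\xi$ whenever $B\in\mathcal B_m$, $B'\in\mathcal B_m\cup\mathcal B_{m-1}$ and $6B\cap6B'\ne\emptyset$. Starting from $G_0=0$, define
$$\mathcal S_m^\pm=\{B\in\mathcal B_m:\pm(g_B-G_{m-1}(c_B))>L\},\qquad G_m=G_{m-1}+L(\chi_m^+-\chi_m^-).$$
Let $\mathcal S_m=\mathcal S_m^+\cup\mathcal S_m^-$. By (4.5), for $B\in\mathcal B_m$ the oscillation of $G_{m-1}$ on $6B$ is at most $24L\sum_{j\ge1}e^{-jA/(2\nu)}\le\xi$.

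*Approximation.* We show by induction that
$$|g_B-G_m|\le L+\xi\quad\text{on }5B,\qquad B\in\mathcal B_m.\tag{4.6}$$
This is clear for $m=0$. Assume it for $m-1$. For $B\in\mathcal B_m$ we have $c_B\in X_{m-1}$, so $|g_B-G_{m-1}(c_B)|\le L+2\xi$. Therefore
$$L-\xi\le\pm(g_B-G_{m-1})\le L+3\xi\quad\text{on }6B,\qquad B\in\mathcal S_m^\pm.\tag{4.7}$$
It follows that $\chi_m^+\chi_m^-=0$, and that
$$|g_B-G_m|\le3\xi\quad\text{on }5B,\qquad B\in\mathcal S_m.\tag{4.8}$$

Now let $B\in\mathcal B_m\setminus\mathcal S_m$ and $x\in5B$. Then $|g_B-G_{m-1}(x)|\le L+\xi$. If $\chi_m^\pm(x)>0$, then (4.7), applied to a ball responsible for this, gives $\pm(g_B-G_{m-1}(x))\ge L-2\xi$. So the update preserves the bound $L+\xi$. This proves (4.6).

*Sparseness.* For $B\in\mathcal S_m$ put $Z_B=B\setminus\bigcup_{l>m}U_l$. These sets are pairwise disjoint.

Let $x\in B\setminus Z_B$. Take the first $l>m$ such that $x\in6B'$ for some $B'\in\mathcal S_l$. Then $G_{l-1}(x)=G_m(x)$, so (4.7) and (4.8) give $|g_{B'}-g_B|\ge L/2$. Also $B'\subset2B$ by (4.5). By (2.4) and (4.3),
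$$\mu(B\setminus Z_B)\le\frac{2\beta}L\int_{2B}|g-g_B|\,d\mu\le\frac{\mu(B)}2,$$
provided $L$ is large.

*Total mass.* Call $B\in\mathcal S_m$ a root if $c_B\notin\bigcup_{l<m}U_l$. A root satisfies $|g_B|>L$. If $B$ is not a root, then (4.5) gives $7B\subset7B'$ for a selected ball $B'$ of earlier generation. So all the sets $Z_B$ lie in the union of the sevenfold dilates of the roots. By (2.4),
$$\sum_{B\in\mathcal S}\mu(B)\le\frac{2\beta}L\int_{2B_0}|g|\,d\mu.$$
In particular, almost every point lies in only finitely many $U_m$, and $h=g-\lim G_m$ is defined a.e.

*The remainder.* If $x\in\bigcap_m X_m$, then (4.6) and differentiation give $|h(x)|\le L+\xi$, outside a null set.

For any other $x\in X_0$, take the last $m$ with $x\in X_m$, and a ball $B\in\mathcal B_m$ with $x\in5B$. Since $\tau(x,0)\le(m+1)A$, (4.3) gives $|g(x)-g_B|\le C+A$, outside a null set. By (4.4), $x\notin U_l$ for $l\ge m+2$. Now (4.6) gives $|h(x)|\lesssim1$.

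In both cases (4.6) also gives the bound on the partial sums. ∎

## 5. The main estimate

Fix a kernel system and $f\in L^1$. Let $F:X\to[0,\infty]$ be an integrable Borel function with $F\ge|f|+M_\psi f$ everywhere. Put
$$\omega(s)=\int_0^\infty\min(s,\mu\{F>t\})\,dt.$$
Then $\omega$ is concave and nondecreasing, $\omega\le\|F\|_1$, and $\omega(0+)=0$. If $|u|\le1$, then $\int F|u|\,d\mu\le\omega(\|u\|_1)$.

**Proposition 5.** *Let $A$ be large. For every sparse family $\mathcal S$ and every integer $p\ge1$,*
$$\Big|\int f\sum_{m=1}^p\chi_m\,d\mu\Big|\le C\,\omega(\Sigma),\qquad\text{where }\Sigma=\sum_{B\in\mathcal S}\mu(B).$$

*Proof.* By dominated convergence we may assume that $\mathcal S$ is finite and nonempty. Let $r_*$ be its smallest radius. Put
$$u_m=1_{U_m},\qquad Y_m=\{y:\tau(y,r_*)>mA\},\qquad q=e^{-\eta A}.$$
The sets $Y_m$ decrease. In this proof $\|\cdot\|_\infty$ is the pointwise supremum.

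**Step 1: the kernels.** Let $N$ be a constant, to be fixed in Step 2 independently of $A$, and take $A>N$. Until $N$ is fixed, the constants $C,c$ do not depend on it. For $y\in Y_m$ set
$$R=\rho_{mA}(y),\qquad r=\max(r_*,\rho_{mA+N}(y))\le R,\qquad F_m(y)=\inf_{B(y,r)}F.$$
Then $\tau(y,R)=mA$ and $\tau(y,r)\le mA+N$.

Given $\varepsilon>0$, choose $z=z(y)\in B(y,r)$ with $F(z)\le F_m(y)+\varepsilon$. This choice can be made Borel and countably valued. Indeed, fix a sequence containing a dense subset of $X$ and of each set $\{F<t\}$, $t\in\mathbb Q$, and take its first admissible term.

Let $r'\in[r,2r)$ and $R'\in[2R,4R)$ be powers of $2$. Define
$$Q_m(x,y)=1_{Y_m}(y)\,\psi_{z,r',R'}(x),\qquad Q_mb(x)=\int Q_m(x,y)\,b(y)\,d\mu(y).$$

Write $d=d(x,y)$. We have $\max(r,d)\le r'+d(z,x)\le3r+d$. So (K1) gives $|Q_m(x,y)|\le C\mathcal E(x,y)$, where
$$\mathcal E(x,y)=\frac{1_{Y_m}(y)}{\lambda(y,r+d)}\Big(\frac R{R+d}\Big)^{\gamma/2}.$$
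For every $x$ and a.e. $y$,
$$\mathcal E(x,y)\le\frac C{V(x,y)}\exp\big(-2\eta\operatorname{dist}(\langle x,y\rangle,[mA,mA+N])\big).\tag{5.1}$$
To check this, use (2.7) to replace $\langle x,y\rangle$ by $t=\tau(y,d)$. If $t<mA$, then $R/d\le e^{-(mA-t)/\nu}$ by (2.6). If $t>mA+N$, then $\lambda(y,d)/\lambda(y,r)\le e^{-(t-mA-N)}$ by (2.3). The remaining case is immediate.

Next,
$$|Q_m(x,y)-Q_m(x',y)|\le C\min\Big(1,\frac{d(x,x')}{r+d}\Big)^{\gamma/2}\big(\mathcal E(x,y)+\mathcal E(x',y)\big).\tag{5.2}$$
When $d(x,x')\le(r+d)/4$, take the geometric mean of the bounds from (K1) and (K2). Otherwise use the size bound. By (2.5), $\tau(x,r+d)\le mA+N+C_1$, so (2.6) gives
$$\min\Big(1,\frac{d(x,x')}{r+d}\Big)^{\gamma/2}\le e^{-2\eta(\langle x,x'\rangle-mA-N-C_1)_+}.\tag{5.3}$$

**Step 2: a lower bound.** We show that $Q_m1\ge1$ on $Y_{m+1}$ if $N$ is large. Let $x\in Y_{m+1}$. For a large constant $H<N/2$ put
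$$W=\{y:mA+H\le\langle x,y\rangle\le mA+N-H\}.$$
Since $\tau(x,r_*)>mA+N$, the function $\tau(x,\cdot)$ takes every value in $[mA,mA+N]$. Hence $\sigma_x(W)\ge N-2H-1$ by (2.3).

Let $y\in W$. By (2.6), $d\ge e^{H/\nu}r_*$. Therefore $\tau(y,r_*)\ge\tau(y,d)\ge mA+H-C_1$, and so $y\in Y_m$. Since $\tau(y,d)\le mA+N-H+C_1$, (2.6) also gives $d\ge e^{(H-C_1)/\nu}r$.

Thus we can fix $H$, independently of $N$, so that $d/2\le d(z,x)\le2d$, $d(z,x)\ge\kappa r'$, and
$$\tau(z,d(z,x))-\tau(z,R')\ge\tau(y,d)-\tau(y,R)-C\ge\kappa.$$
In particular $d(z,x)<R'$. So (K3) applies, and $Q_m(x,y)\ge c/V(x,y)$ for $y\in W$.

By (5.1) and (2.8), $\int_{X\setminus W}|Q_m(x,y)|\,d\mu(y)\le C(H+1)$. Hence
$$Q_m1(x)\ge c(N-2H-1)-C(H+1)\ge1$$
for a suitable $N$. We fix this $N$ and absorb it into the constants.

Now multiply all the kernels $Q_m$ by a small constant $c_0>0$, keeping the notation, so that
$$\int|Q_m(x,y)|\,d\mu(y)\le1\ \text{ on }X,\qquad c_0\le Q_m1\le1\ \text{ on }Y_{m+1}.\tag{5.4}$$
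Let $b$ be bounded and $v=|b|1_{Y_m}$. By (5.1)–(5.3),
$$|Q_m(x,y)|\,d\mu(y)\le Ce^{-2\eta|\langle x,y\rangle-mA|}\,d\sigma_x(y),\qquad|Q_mb|\le CT_mv,\tag{5.5}$$
$$|Q_mb(x)-Q_mb(y)|\le Ce^{-2\eta(\langle x,y\rangle-mA)_+}\big(T_mv(x)+T_mv(y)\big).\tag{5.6}$$
Each $\chi_B$ is $r_B^{-1}$-Lipschitz and vanishes off $6B$. So (4.4), (2.6) and (2.7) similarly give
$$|\chi_m(x)-\chi_m(y)|\le Ce^{-2\eta(\langle x,y\rangle-mA)_+}\big(u_m(x)+u_m(y)\big).\tag{5.7}$$
Finally, $\delta(z;r',R')\le N+C$. By Fubini's theorem and the choice of $z$,
$$\Big|\int f\,Q_mb\,d\mu\Big|\le C\int_{Y_m}v\,(F_m+\varepsilon)\,d\mu.\tag{5.8}$$

**Step 3: the recursion.** Define $b_1=\chi_1$ and $b_{m+1}=b_m-Q_mb_m+\chi_{m+1}$ for $m<p$. These functions are bounded and integrable, and
$$b_m=\sum_{l\le m}\chi_l-\sum_{l<m}Q_lb_l.\tag{5.9}$$
Put $v_m=|b_m|1_{Y_m}$. For $x\in Y_{m+1}$, (5.4) gives
$$|b_m(x)-Q_mb_m(x)|\le(1-c_0)v_m(x)+\int|Q_m(x,y)|\,|b_m(x)-b_m(y)|\,d\mu(y).$$

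For $l\le m$ and real $t$, the number $|t-mA|+(t-lA)_+$ is at least $(m-l)A$ and at least $|t-lA|$. Thus
$$e^{-2\eta|t-mA|}\,e^{-2\eta(t-lA)_+}\le q^{m-l}e^{-\eta|t-lA|}.$$
Insert (5.9) in the last integral and use (5.5)–(5.7). We get $v_1\le u_1$ and
$$v_{m+1}\le(1-c_0)v_m+u_{m+1}+C\sum_{l\le m}q^{m-l}(I+T_l)u_l+C\sum_{l<m}q^{m-l}(I+T_l)T_lv_l.\tag{5.10}$$

The coefficients in the last sum add up to $O(q)$, and $c_0,C$ do not depend on $A$. So for large $A$ we can take suprema, or integrate and sum over $m$, and absorb the terms containing $v$. This gives
$$\max_m\|v_m\|_\infty\le C,\qquad\sum_m\|v_m\|_1\le C\sum_m\|u_m\|_1\le C\Sigma.\tag{5.11}$$

**Step 4: a Carleson estimate.** Let $\Omega$ be a Borel set of finite measure. For $m\ge1$ put
$$\Omega_m=\{x\in\Omega:d(x,X\setminus\Omega)\ge\rho_{mA}(x)\}=\{x\in\Omega:\langle x,z\rangle\le mA\text{ for all }z\notin\Omega\},$$
and let $\Omega_0=\emptyset$. These sets increase. For a sequence $w=(w_m)_{m\le p}$ of bounded nonnegative functions, let
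$$J(w)=\sum_m\int_{\Omega_m}w_m\,d\mu,\qquad\|w\|_\infty=\max_m\|w_m\|_\infty.$$
We need three estimates:

- (a) $\sum_m\int_{\Omega_{m+j}}w_m\,d\mu\le J(w)+j\|w\|_\infty\,\mu(\Omega)$ for $j\ge0$.
- (b) $J(u)\le C\mu(\Omega)$.
- (c) $J((T_mw_m)_m)\le CJ(w)+C\|w\|_\infty\,\mu(\Omega)$.

Estimate (a) holds because each point lies in at most $j$ of the sets $\Omega_{m+j}\setminus\Omega_m$.

For (b), let $B\in\mathcal S_m$ and $x\in6B\cap\Omega_{m-1}$. By (4.4), $7r_B<\rho_{(m-1)A}(x)$, so $B\subset\Omega$. By sparseness,
$$J(u)\le\sum_m\mu(\Omega_m\setminus\Omega_{m-1})+\sum_{B\in\mathcal S,\ B\subset\Omega}\mu(6B)\le(1+2\beta)\mu(\Omega).$$

For (c), the functions $w_m1_{\Omega_m}$ contribute at most $CJ(w)$, because $T_m$ is bounded on $L^1$. To treat the rest, let $x\in\Omega_j\setminus\Omega_{j-1}$, $m>j$ and $y\notin\Omega_m$. We claim that $\langle x,y\rangle\le jA+C$.

This is clear if $y\notin\Omega$. Otherwise there is $z\notin\Omega$ with $\langle y,z\rangle>mA$. Since $\langle x,z\rangle\le jA$ and $A$ is large, the claim follows from (2.7).

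By (2.8), we now have $T_m1_{X\setminus\Omega_m}(x)\le Cq^{m-j}$. This also holds for $m=j$. Summing over $m\ge j$ and integrating over $x\in\Omega$ proves (c).

Integrate (5.10) over $\Omega_{m+1}$ and sum over $m$. Use (a) with $j=m+1-l$ for the terms of index $l$, and then (b), (c) and (5.11). Since $\sum_{i\ge0}(i+1)q^i\le C$, we obtain
$$J(v)\le(1-c_0+Cq)J(v)+C\mu(\Omega).$$
As $J(v)$ is finite, $J(v)\le C\mu(\Omega)$ for large $A$. One more use of (a) gives
$$\sum_m\int_{\Omega_{m+1}}v_m\,d\mu\le C\mu(\Omega).\tag{5.12}$$

**Step 5: the last residual.** We show that
$$\|b_p\|_1\le C\Sigma,\qquad\|b_p\|_\infty\le C.\tag{5.13}$$
The first bound follows from (5.9), (5.5) and (5.11). The second holds on $Y_p$ by (5.11).

For $x\notin Y_p$, let $j$ be the first index with $x\notin Y_j$, so that $\tau(x,r_*)\le jA$. By (5.4), (5.11) and the recursion, $|b_j(x)|+|Q_jb_j(x)|\le C$.

Let $l>j$. Then $\chi_l(x)=0$, by (4.4) and the definition of $r_*$. If $y\in Y_l$, then (2.5) forces $d(x,y)>r_*$, and so $\langle x,y\rangle\le jA$. Hence $|Q_lb_l(x)|\le CT_lv_l(x)\le Cq^{l-j}$ by (2.8). Summing over $l$ proves (5.13).

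**Step 6: conclusion.** Let $t>0$ and $\Omega=\{F>t\}$. If $y\in Y_m$ and $F_m(y)>t$, then $B(y,r)\subset\Omega$. Since $r\ge\rho_{(m+1)A}(y)$, it follows that $y\in\Omega_{m+1}$. By (5.11) and (5.12),
$$\sum_m\int_{Y_m}v_mF_m\,d\mu=\int_0^\infty\sum_m\int_{\{F_m>t\}}v_m\,d\mu\,dt\le C\omega(\Sigma).$$
By (5.9), $\sum_{m\le p}\chi_m=b_p+\sum_{m<p}Q_mb_m$. So (5.8) and (5.13) yield
$$\Big|\int f\sum_{m\le p}\chi_m\,d\mu\Big|\le C\omega(\Sigma)+C\varepsilon\Sigma.$$
Let $\varepsilon\to0$. ∎

## 6. Sufficiency for kernel systems

Fix $A$ so that Propositions 4 and 5 hold. It does not depend on $B_0$. For $u\in L^1$ put
$$\|u\|_E=\sup\Big\{\Big|\int ug\,d\mu\Big|:g\in L^\infty,\ [g]\le1\Big\}.$$
Then $\|u\|_1\le2\|u\|_E$. Let $E$ be the normed space on which this quantity is finite. Let $\mathcal V$ be the space of bounded functions with bounded support and integral zero.

Suppose that $u\in L^2$ vanishes off a doubling ball $B_0$ and has integral zero. The operator $\mathcal Mu(x)=\sup_{B\ni x}\mu(5B)^{-1}\int_B|u|\,d\mu$ is bounded on $L^2$, by the $5r$-covering lemma and interpolation. For a ball in a sparse family, $\int_{6B}|u|\,d\mu\le2\beta\int_{Z_B}\mathcal Mu\,d\mu$. So Proposition 4 gives
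$$\|u\|_E\lesssim\|u\|_1+\int_{2B_0}\mathcal Mu\,d\mu\lesssim\mu(B_0)^{1/2}\|u\|_2.\tag{6.1}$$
In particular $\mathcal V\subset E$. Let $E_0$ be the closure of $\mathcal V$ in $E$.

**Lemma 6.** *We have $E_0\subset H^1(\mu)$, with $\|u\|_{H^1}\le C\|u\|_E$. If $X$ is geometrically doubling, the same holds for $H^1_{atb}(\mu)$, with $C$ depending also on the geometric doubling constant.*

*Proof.* Let $\ell\in E_0^*$, and let $s$ be the supremum of $|\ell(b)|$ over bounded blocks $b$. Apply (6.1) and the Riesz representation theorem on doubling balls increasing to $X$. After adjusting additive constants, we get a locally square integrable $g$ with $\ell(v)=\int vg\,d\mu$ for all $v\in\mathcal V$.

Let $S$ be doubling and let $a$ be a bounded $S$-atom. Then $a-\mu(S)^{-1}(\int a\,d\mu)1_S$ is $C$ times a block. Therefore
$$\Big|\int a\,(g-g_S)\,d\mu\Big|\le Cs.$$
Ordinary atoms give (4.1), and degenerate atoms give (4.2), with constant $Cs$. So $[g]\le Cs$.

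If $X$ is geometrically doubling, ordinary atoms are enough. By [H, Lemma 3.3 and Corollary 3.6], for a.e. $x$ there are balls $B_j=B(x,r_j)$ with $r_j\to0$, $\mu(5B_j)\le\beta'\mu(B_j)$ and $g_{B_j}\to g(x)$. Here $\beta'$ depends only on the geometric doubling constant. Since $K_{B_j,S}\le K_{x,S}$, condition (4.1) implies (4.2) with an extra factor $\beta'$.

Truncating $g$ and passing to the limit gives $|\ell(v)|\le Cs\|v\|_E$ on $\mathcal V$. Thus $\|\ell\|\le Cs$. By the Hahn–Banach theorem, the closed absolutely convex hull of the bounded blocks contains the ball of radius $1/C$ in $E_0$.

So any $u\in E_0$ is within distance $\|u\|_E/2$ of a finite sum $\sum c_ib_i$ with $\sum|c_i|\le C\|u\|_E$. Iterate on the remainder. The resulting series converges to $u$ in $L^1$, and its coefficients have absolute sum at most $2C\|u\|_E$. ∎

Put $\mathcal N(f)=\|f\|_1+\|M_\psi f\|_1$. Let $\int f\,d\mu=0$ and $\mathcal N(f)<\infty$. We prove that $f\in H^1$ and $\|f\|_{H^1}\lesssim\mathcal N(f)$. The same argument applies to $H^1_{atb}$ in the geometrically doubling case.

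**Bounded support.** Suppose that $f$ vanishes off a doubling ball $B_0$. Choose $F$ as in Section 5 with $\|F\|_1\le2\mathcal N(f)$.

Let $g$ be bounded with $[g]\le1$, and apply Proposition 4 to $g-g_{B_0}$. The remainder satisfies $|h|\lesssim1$ and $\|h\|_{L^1(B_0)}\lesssim\|g-g_{B_0}\|_{L^1(2B_0)}$. Proposition 5 and dominated convergence give
$$\Big|\int fg\,d\mu\Big|\lesssim\omega\big(\|g-g_{B_0}\|_{L^1(2B_0)}\big).\tag{6.2}$$
In particular $\|f\|_E\lesssim\mathcal N(f)$.

It remains to show that $f\in E_0$. Let $\varepsilon>0$. Since $\omega(0+)=0$, (6.2) and homogeneity give an $s>0$ such that
$$\Big|\int fg\,d\mu\Big|\le\varepsilon[g]+\frac\varepsilon s\,\|g-g_{B_0}\|_{L^1(2B_0)}\qquad\text{for all }g\in L^\infty.$$
By the Hahn–Banach theorem, the functional $g\mapsto\int fg\,d\mu$ is a sum of two functionals, dominated by the two seminorms on the right. The second is $L^1(2B_0)$-continuous and vanishes on constants, so it is given by some $v\in\mathcal V$. Then $\|f-v\|_E\le\varepsilon$. Thus $f\in E_0$, and Lemma 6 applies.

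**General support.** Let $B$ be doubling, let $w=\chi_B$, and define
$$\Pi u=wu-\frac{1_B}{\mu(B)}\int wu\,d\mu.$$
We claim that, for $u\in L^1$,
$$\mathcal N(u-\Pi u)\le\int_{X\setminus B}M_\psi u\,d\mu+C\|u\|_1.\tag{6.3}$$
Off $12B$, use $M_\psi(u-\Pi u)\le M_\psi u+C\mathcal G(\Pi u)$ and (3.1). On $12B$, use
$$M_\psi(u-\Pi u)(x)\le(1-w(x))M_\psi u(x)+C\int|w(x)-w(y)|\,|u(y)|\,d\sigma_x(y)+\frac{C\|u\|_1}{\mu(B)}.$$
The last term has integral at most $C\|u\|_1$ over $12B$, since $B$ is doubling. So does the middle term, because
$$\sup_y\int_{12B}\min\Big(1,\frac{d(x,y)}{r_B}\Big)\frac{d\mu(x)}{V(x,y)}\le C.$$
Here we use (2.1) where $d(x,y)\le r_B$, and $V(x,y)\ge\lambda(x,r_B)\ge c\mu(12B)$ elsewhere. This proves (6.3).

Given $\varepsilon>0$, choose $v\in\mathcal V$ with $\|f-v\|_1<\varepsilon$. Since $v$ is a multiple of a block, $\mathcal N(f-v)<\infty$ by Lemma 3. Let $B$ run through concentric doubling balls whose radii tend to infinity. Eventually $\Pi v=v$. So (6.3), applied to $u=f-v$, gives $\limsup\mathcal N(f-\Pi f)\le C\varepsilon$.

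Hence $\mathcal N(f-\Pi f)\to0$. We can therefore write $f=\sum f_i$, where each $f_i$ has bounded support and integral zero, and $\sum\mathcal N(f_i)\le2\mathcal N(f)$. Apply the previous case to each $f_i$.

Together with Lemma 3, this proves Theorem 1 for $M=M_\psi$.

## 7. The radial operators

**End of the proof of Theorem 1.** By Lemma 3, it suffices to find a kernel system with $M_\psi f\le P^*f$. The statements for both $P^*$ and $\mathcal G$ then follow.

Given $x$ and $r<R$, let $j=\lfloor\delta(x;r,R)\rfloor$. Choose $r=s_0<\dots<s_j\le R$ with $\delta(x;s_i,s_{i+1})=1$. Since
$$k_{s_i}-k_{s_{i+1}}=\big(k_{s_i}-1/\lambda(x,s_{i+1})\big)_+,$$
this difference is the kernel of $P_{s_i}$ at $x$. Put $\psi_{x,r,R}=(k_r-k_{s_j})(x,\cdot)$. Then $|\int f\psi_{x,r,R}\,d\mu|\le jP^*f(x)$, so $M_\psi f\le P^*f$.

Condition (K1) holds because $0\le\psi\le k_r$ and $\psi$ vanishes for $d\ge R$. Condition (K2) follows from (2.2), since $\psi=(k_r-1/\lambda(x,s_j))_+$.

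For (K3), let $r\le d\le R$ and $\delta(x;d,R)\ge2$. Then $d<s_j$ and $\delta(x;d,s_j)\ge1$. By (2.3), $\lambda(x,s_j)\ge e\,\lambda(x,d)$, so $\psi(y)\ge1/(2\lambda(x,d))$. Thus we have a kernel system, with $\kappa$ depending only on $\nu$. ∎

**Proof of Corollary 2.** Take $X=\operatorname{supp}\mu$, $\lambda=C_0r^n$ and
$$\psi_{x,r,R}(y)=\int_r^R\varphi_t(x-y)\,\frac{dt}t.$$
With $d=|x-y|$, we have $|\varphi_t(x-y)|\le Ct^\gamma(t+d)^{-n-\gamma}$ and $|\nabla\varphi_t(x-y)|\le Ct^\gamma(t+d)^{-n-1-\gamma}$. Integrating in $t$ gives (K1) and (K2).

For $\zeta=(x-y)/d$,
$$\psi_{x,r,R}(y)=d^{-n}\int_{d/R}^{d/r}\varphi(s\zeta)s^{n-1}\,ds.$$
In the range of (K3) we have $d/r\ge\kappa$ and, by (2.3), $d/R\le e^{-\kappa/\nu}$. The integral over $(0,\infty)$ converges uniformly in $\zeta$ and has a positive minimum on the unit sphere. So (K3) holds for large $\kappa$.

By (2.3), the denominator in the corollary is comparable to $1+\delta(x;r,R)$. Now apply Theorem 1. ∎

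## 8. Two simpler candidates fail

Let $X=\mathbb R$, $\lambda=2r$ and $d\mu=\theta\,dx$ with $0<\theta\le1$. Theorem 1 is uniform in $\theta$. Fix $0\le\varphi\in C_c^1(\mathbb R)$ with $\varphi(0)>0$, and let $M_0$ be the classical radial maximal operator of $\varphi$. The obvious analogues of $M_0$ for $\mu$ are
$$M'f=\sup_t|\varphi_t*(f\mu)|=\theta M_0f,\qquad M''f=\sup_t\frac{|\varphi_t*(f\mu)|}{\varphi_t*\mu}=c\,M_0f.$$
Neither satisfies the norm equivalence uniformly in $\theta$.

**$M''$ is too large.** Let $\epsilon=e^{-1/\theta}$ and $f=\epsilon^{-1}1_{(-\epsilon,\epsilon)}-1_{(-1,1)}$. The coefficient $K_{B,S}$ of these two intervals is at most $3$, so $\|f\|_{H^1(\mu)}\le C\theta$. But $M_0f(x)\ge c/|x|-C$ for $\epsilon<|x|<1$. Hence $\|M''f\|_{L^1(\mu)}\ge c$ for small $\theta$.

**$M'$ is too small.** Let $\theta=2^{-K}$ with $K\in\mathbb N$. Let $e_l(x)$ be the $l$-th binary digit of $x$. For a large integer $j$ put
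$$\pi_i=1_{[0,1)}\prod_{l=1}^i2e_{lj}\quad(1\le i\le K),\qquad f=\pi_K-1_{[0,1)}.$$
Then $\|f\|_{L^1(dx)}\le2$, and $2^{-K}f$ is a classical atom. So $\|f\|_{L^1(\mu)}+\|M'f\|_{L^1(\mu)}\le C\theta$.

Here $P_r$ is Lebesgue convolution with the $r$-dilate of a compactly supported Lipschitz probability density that depends only on $\theta$. Let $r_i=2^{-(i+1/2)j}$. The function $\pi_i$ is constant on dyadic intervals of length $2^{j/2}r_i$. The product of the remaining factors of $\pi_K$ is bounded by $2^K$, has mean $1$, and has period $2^{1-j/2}r_i$. Hence $\|P_{r_i}\pi_K-\pi_i\|_{L^1(dx)}\to0$ as $j\to\infty$.

Since $\int\max_i\pi_i\,dx\ge K/2$, Lemma 3 gives, for large $j$,
$$\|f\|_{H^1(\mu)}\ge c\,\|P^*f\|_{L^1(\mu)}\ge c\,\theta\,(K/2-2).$$
Letting $K\to\infty$ proves the claim.
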